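\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of Forni's theorem]{A Short Proof of Forni's Theorem \\ on Geodesic Push-Forwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forni proved that, for a continuous action of $\SL(2,\R)$, the geodesic push-forwards of a horocycle invariant measure, a horocycle arc or a circle arc converge outside a set of times of zero density, provided that their time averages converge to a measure which is ergodic for the horocycle flow. We give a direct one-page proof, which treats the three cases together and uses only the mean ergodic theorem.
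\end{abstract}
\maketitle

\section{Introduction}

Expanding horocycles and circles in a stratum of Abelian differentials are expected to equidistribute in their $\SL(2,\R)$-orbit closure. M.~Bainbridge, J.~Smillie and B.~Weiss \cite{BSW} confirmed this for the eigenform loci in $H(1,1)$. In general, A.~Eskin, M.~Mirzakhani and A.~Mohammadi \cite{EM}, \cite{EMM} proved equidistribution after an additional average over time. G.~Forni \cite{Fo} showed that, for any continuous action, such an average can be traded for the removal of a set of times of zero density.

More is now known or announced for strata. J.~Chaika and O.~Khalil (\cite{CK}, Theorem 1.6) obtained, for horocycle arcs, a uniform version along times of full Banach density. O.~N.~Solan \cite{So} has announced convergence with no exceptional set for ergodic horocycle invariant measures, relying on work in preparation on simplicity of Lyapunov spectra. For general actions the exceptional set cannot be removed (see \S\ref{sec:sharp}).

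This note gives a simpler proof of Forni's general theorem. The proof in \cite{Fo} passes to measures on the space of measures, extracts a limit there, and identifies it by the extremality of ergodic measures. For arcs it needs a further argument on convex neighborhoods in the space of measures, and circles are cut into pieces which are compared with short horocycle arcs. We dispense with all of these steps. We replace a test function by its horocycle average, and apply the hypothesis to the \emph{absolute value} of that average. Circles are handled by one matrix product, and the exceptional set is given by a formula.

The ingredients are classical, and our contribution is the shortcut obtained by combining them. The averaging step is an $L^1$ form of the standard proof of quantum ergodicity. The closest statement we know is a lemma of S.~Zelditch (\cite{Ze}, Lemma 2.1), which treats sequences of exactly invariant states by a variance estimate and a diagonal argument. The matrix product is the usual way to see that limits of large circles are horocycle invariant (see for instance \cite{EMaM}). The last step is the lemma of B.~O.~Koopman and J.~von Neumann \cite{KN}, which we reprove. Convergence along a set of density one was obtained earlier, for $\times p$-invariant measures on the circle, by A.~Johnson and D.~Rudolph \cite{JR}. We have not compared our argument in detail with the proof in \cite{CK}, and we claim no priority over it for any ingredient.

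The whole proof is in \S\ref{sec:proof}. In \S\ref{sec:strata} we recall the application to strata, and in \S\ref{sec:sharp} we show by an example that the statement is sharp in two respects.

\medskip
We write
$$
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
r_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
$$
Let $\SL(2,\R)$ act continuously on a second countable, locally compact Hausdorff space $X$. Second countability is implicit in \cite{Fo}, where the space of measures is taken to be metrizable, and the theorem is false without it (see \S\ref{sec:sharp}). We consider Borel probability measures $\nu$ on $X$ of three kinds:
\begin{enumerate}
\item $\nu$ is invariant under $h_\R$;
\item $\nu$ is a horocycle arc: $\nu(f)=\frac1S\int_0^S f(h_sx)\,ds$, with $x\in X$ and $S>0$;
\item $\nu$ is a circle arc: $\nu(f)=\frac1\Theta\int_0^\Theta f(r_\theta x)\,d\theta$, with $x\in X$ and $\Theta>0$.
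\end{enumerate}
In each case we put $\nu_t:=(g_t)_*\nu$.

\begin{theorem}[Forni \cite{Fo}, Theorem 1.1]\label{thm:main}
Let $\nu$ be of kind (1), (2) or (3). Suppose that, as $T\to+\infty$, the averages $\frac1T\int_0^T\nu_t\,dt$ converge weak* to an $h_\R$-ergodic invariant probability measure $\mu$. Then there is a Borel set $Z\subset\R^+$ with $\Leb(Z\cap[0,T])/T\to0$ such that $\nu_t\to\mu$ weak* as $t\to+\infty$, $t\notin Z$.
\end{theorem}

The proof also allows $\mu$ to be the point mass at infinity in the one-point compactification of $X$. Together with \cite{EMM}, the theorem gives Forni's result on strata.

\begin{corollary}\label{cor:strata}
On a stratum of unit area Abelian differentials, let $\nu$ be an ergodic horocycle invariant probability measure, a horocycle arc or a circle arc. Then, outside a set of times of zero density, $\nu_t$ converges to the affine probability measure on the closure of $\SL(2,\R)\supp\nu$.
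\end{corollary}

\section{Geodesic push-forwards outside a set of zero density}
\label{sec:proof}

The only ergodic theory we need is von Neumann's mean ergodic theorem: if $\mu$ is an ergodic invariant probability measure for the flow $h_\R$, and $f\in L^2(\mu)$ has $\mu(f)=0$, then
$$
A_Lf:=\frac1L\int_0^L f\circ h_s\,ds\;\longrightarrow\;0\qquad\text{as } L\to+\infty
$$
in $L^2(\mu)$, hence in $L^1(\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By adding a fixed point at infinity, we may assume that $X$ is compact and metrizable; the hypothesis is preserved because all the measures have mass one. Then, for each $f\in C(X)$, the map $g\mapsto f\circ g$ is continuous from $\SL(2,\R)$ to $C(X)$ with the supremum norm $\Vert\cdot\Vert$.

\smallskip
\emph{Step 1: almost invariance.} Let $k_u=h_u$ in cases (1) and (2), and $k_u=r_u$ in case (3). Sliding an arc along itself changes only its two ends, so
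\begin{equation}\label{eq:slide}
|\nu(\phi\circ k_u)-\nu(\phi)|\le C|u|\,\Vert\phi\Vert\qquad\text{for all }\phi\in C(X),\ u\in\R,
\end{equation}
with $C=0$, $2/S$ or $2/\Theta$ respectively. Fix $s\in\R$, and put $u=se^{-2t}$ and $b_t=g_tk_ug_{-t}$. In cases (1) and (2) we have $b_t=h_s$, and in case (3)
$$
b_t=\begin{pmatrix}\cos u&e^{2t}\sin u\\-e^{-2t}\sin u&\cos u\end{pmatrix}\longrightarrow h_s\qquad\text{as }t\to+\infty.
$$
Since $\nu_t(f\circ b_t)=\nu(f\circ g_t\circ k_u)$, formula \eqref{eq:slide} with $\phi=f\circ g_t$ gives
\begin{equation}\label{eq:inv}
|\nu_t(f\circ h_s)-\nu_t(f)|\le\Vert f\circ h_s-f\circ b_t\Vert+C|s|e^{-2t}\Vert f\Vert\longrightarrow0 .
\end{equation}

\smallskip
\emph{Step 2: averaging.} Let $f\in C(X)$ satisfy $\mu(f)=0$, and fix $L>0$. Averaging \eqref{eq:inv} over $s\in[0,L]$, we get by bounded convergence that, as $t\to+\infty$,
$$
|\nu_t(f)|=|\nu_t(A_Lf)|+o(1)\le\nu_t(|A_Lf|)+o(1).
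$$
The function $|A_Lf|$ is continuous, so the hypothesis applies to it, and
\begin{equation}\label{eq:key}
\limsup_{T\to+\infty}\frac1T\int_0^T|\nu_t(f)|\,dt\le\mu(|A_Lf|).
\end{equation}
Letting $L\to+\infty$, we see by the mean ergodic theorem that the left side is zero.

\smallskip
\emph{Step 3: the exceptional set.} Choose a sequence $(f_j)_{j\ge1}$ dense in the set of $f\in C(X)$ with $\mu(f)=0$ and $\Vert f\Vert\le1$, and let
$$
D(t):=\sum_{j\ge1}2^{-j}|\nu_t(f_j)|.
$$
Then $\nu_t\to\mu$ along any set of times along which $D(t)\to0$. The series converges uniformly, so Step 2 gives $\frac1T\int_0^TD(t)\,dt\to0$. For $t>0$ define
$$
\epsilon(t):=\sup_{T\ge t}\frac1T\Big(1+\int_0^TD(\tau)\,d\tau\Big),\qquad
Z:=\{t>0: D(t)>\sqrt{\epsilon(t)}\}.
$$
The function $\epsilon$ is positive, non-increasing and tends to zero. Hence $D(t)\to0$ outside $Z$. On $Z\cap[0,T]$ we have $D>\sqrt{\epsilon(T)}$, and therefore
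$$
\frac{\Leb(Z\cap[0,T])}{T}\le\frac{1}{T\sqrt{\epsilon(T)}}\int_0^TD(t)\,dt\le\sqrt{\epsilon(T)}\longrightarrow0. \qedhere
$$
\end{proof}

\section{Equidistribution on strata of Abelian differentials}
\label{sec:strata}

For the corollary we quote two results. First, the orbit closure of any point $x$ of a stratum is the support of a unique affine, ergodic, $\SL(2,\R)$-invariant probability measure $\mu_x$, and $\frac1T\int_0^T\nu_t\,dt\to\mu_x$ for every horocycle or circle arc $\nu$ starting at $x$ (\cite{EMM}, Theorems 2.1, 2.6 and 2.10). Second, an ergodic $\SL(2,\R)$-invariant probability measure is ergodic for $h_\R$ (C.~C.~Moore \cite{Mo}).

\begin{proof}[Proof of Corollary~\ref{cor:strata}]
For arcs, these two results are the hypothesis of Theorem~\ref{thm:main}. Let now $\nu$ be $h_\R$-invariant and ergodic. For $\nu$-almost every $x$, the horocycle orbit of $x$ is dense in $\supp\nu$, so $\mu_x$ is the affine measure $\mu$ on the closure of $\SL(2,\R)\supp\nu$. By invariance, $\nu$ is the average, with respect to $d\nu(x)$, of the unit horocycle arcs starting at $x$. Bounded convergence gives $\frac1T\int_0^T\nu_t\,dt\to\mu$, and Theorem~\ref{thm:main} applies.
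\end{proof}

\section{Necessity of the exceptional set and of second countability}
\label{sec:sharp}

The example below plays no role in the proof. It shows that Theorem~\ref{thm:main} fails if we either require $Z=\emptyset$ or drop second countability.

Normalize the distance $d$ on the hyperbolic plane $\mathbb H$ so that $d(g_ti,i)=|t|$. Let $Y$ be the compact metrizable space of $1$-Lipschitz functions $y:\mathbb H\to[0,1]$, with the topology of pointwise convergence and the continuous action $(gy)(z)=y(g^{-1}z)$. Let $\mathcal E$ be the family of all sets $E=\{t_1<t_2<\cdots\}$ with $t_n\ge2^n$ for all $n$. For $E\in\mathcal E$ define $y_E\in Y$ by
$$
y_E(z):=\max\{0,\,1-\dist(d(z,i),E)\}.
$$
The point $y_E$ is fixed by all rotations, so the Dirac mass at $y_E$ is a circle arc. For $t>0$ we have:
\begin{itemize}
\item[(a)] $(g_ty_E)(z)=0$ unless $\dist(t,E)<1+d(z,i)$, and for fixed $E$ and $z$ these exceptional times have zero density;
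\item[(b)] $(g_ty_E)(i)=1$ for all $t\in E$.
\end{itemize}

First take $X=Y$ and let $\nu$ be the Dirac mass at one point $y_E$. By (a), the time averages of $\nu_t$ converge to the Dirac mass $\delta_0$ at the zero function, which is invariant and ergodic. By (b), $\nu_t$ does not converge to $\delta_0$. So $Z$ cannot be empty.

Next take the compact Hausdorff space $X=Y^{\mathcal E}$ with the diagonal action, and let $\nu$ be the Dirac mass at $(y_E)_{E\in\mathcal E}$. A basic neighborhood of $0$ constrains only finitely many pairs $(E,z)$, so by (a) the time averages again converge to $\delta_0$. But any set $Z$ of zero density is disjoint from some $E\in\mathcal E$, and by (b) the measures $\nu_t$ do not converge to $\delta_0$ along $E$. So no set $Z$ works for this space.

\begin{thebibliography}{EMaM}

\bibitem[BSW]{BSW} M.~Bainbridge, J.~Smillie and B.~Weiss, \emph{Horocycle dynamics: new invariants and eigenform loci in the stratum $H(1,1)$}, arXiv:1603.00808.

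\bibitem[CK]{CK} J.~Chaika and O.~Khalil, \emph{Veech surfaces and expanding twist tori on moduli spaces of Abelian differentials}, arXiv:2507.09775.

\bibitem[EMaM]{EMaM} A.~Eskin, J.~Marklof and D.~W.~Morris, \emph{Unipotent flows on the space of branched covers of Veech surfaces}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 129--162.

\bibitem[EM]{EM} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\SL(2,\R)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 95--324.

\bibitem[EMM]{EMM} A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015), 673--721.

\bibitem[Fo]{Fo} G.~Forni, \emph{Limits of geodesic push-forwards of horocycle invariant measures}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2782--2804; arXiv:1908.11037.

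\bibitem[JR]{JR} A.~Johnson and D.~J.~Rudolph, \emph{Convergence under $\times_q$ of $\times_p$ invariant measures on the circle}, Adv. Math. \textbf{115} (1995), 117--140.

\bibitem[KN]{KN} B.~O.~Koopman and J.~von Neumann, \emph{Dynamical systems of continuous spectra}, Proc. Natl. Acad. Sci. USA \textbf{18} (1932), 255--263.

\bibitem[Mo]{Mo} C.~C.~Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem[So]{So} O.~N.~Solan, \emph{On Forni's conjecture for horocycle invariant measures}, arXiv:2612.43621.

\bibitem[Ze]{Ze} S.~Zelditch, \emph{Quantum ergodicity of $C^*$ dynamical systems}, Comm. Math. Phys. \textbf{177} (1996), 507--528; arXiv:math-ph/0002008.

\end{thebibliography}

\end{document}
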